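\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Problem,sibling=theorem]{problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\yes}{\textup{\textbf{YES}}}
\newcommand{\no}{\textup{\textbf{NO}}}
\DeclareMathOperator{\supp}{supp}

\title{Near-tight query bounds for learning Horn formulas}
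\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hidden Horn formula has $m$ clauses on $n$ variables. A learner may ask whether an assignment satisfies it, or propose a formula of polynomial size and receive a counterexample. How many queries does it take to learn the formula? The 1992 algorithm of Angluin, Frazier and Pitt uses $O(m^2n)$ queries, and the best lower bound was $\Omega(mn)$.

Firstly, we prove that $m^2\min(m,n)/\operatorname{polylog}(mn)$ queries are necessary, as soon as $m$ and $n$ are at least polylogarithmic in each other. This holds for randomised learners with unlimited running time whose hypotheses are arbitrary CNF formulas of polynomial size. Thus the classical algorithm is optimal up to logarithmic factors when $n\leq m$. The bound extends to closure queries and to learning from entailment.

Secondly, we give a deterministic polynomial-time algorithm that uses $O(mn+m^2\min(m,n))$ queries, which improves on the classical algorithm when $n\gg m$. Together, the results determine the query complexity of learning Horn formulas up to logarithmic factors.
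\end{abstract}

\section{Introduction}

In Angluin's model of exact learning \cite{Ang88}, a learner knows a set $V$ of $n$ Boolean variables and has to identify a hidden formula $\varphi$ on $V$, called the \emph{target}. A teacher answers two kinds of queries. A \emph{membership query} asks whether a given assignment satisfies $\varphi$. An \emph{equivalence query} proposes a \emph{hypothesis} $H$. The teacher either confirms that $H$ is equivalent to $\varphi$, which ends the process, or returns an assignment on which the two differ. The cost is the total number of queries.

We study targets that are Horn formulas with at most $m$ clauses. This is one of the basic classes known to be efficiently learnable in the model, and its learning algorithm underlies later work on learning from entailment \cite{FP93}, closure systems \cite{ABT17} and ontologies \cite{KLOW17}.

The size of the hypotheses matters. There are $2^{O(mn)}$ targets, so the halving algorithm \cite{Lit88} needs only $O(mn)$ equivalence queries, but its hypotheses may be exponentially large. We call a learner \emph{$s$-bounded} if all its hypotheses are CNF formulas with at most $s$ clauses. Any polynomial-time learner that proposes CNF formulas is $s$-bounded for some $s$ polynomial in $m$ and $n$.

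Angluin, Frazier and Pitt \cite{AFP92} gave a polynomial-time learner with $O(mn)$ equivalence queries and $O(m^2n)$ membership queries. To our knowledge, this total has not been improved, and no lower bound of larger order than $mn$ was known. The bound $\Omega(mn)$ reflects the number of bits in the target, and follows from the VC-dimension \cite{MT92}. The other standard source of lower bounds is the size of certificates \cite{HPRW96,CF20}, but Horn formulas have certificates of size $O(m^2)$ \cite{AKS06}, so this method cannot reach $m^2n$ either. It has remained open whether the extra factor $m$ is necessary; see \cite{AKS06,AB11,ABT17} for work around this question.

We show that the answer depends on how $m$ compares with $n$. Our main result is the following lower bound.

\begin{restatable}{theorem}{lowerbound}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for all integers $s\geq m\geq 4$ and $n$ with $\min(m,n)\geq(\log s)^C$. Every randomised $s$-bounded learner for Horn formulas with at most $m$ clauses on $n$ variables needs at least
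\[
\frac{m^2\min(m,n)}{(\log s)^C}
\]
queries in expectation. This holds even for definite Horn formulas.
\end{restatable}

For $n\leq m$ and polynomial $s$, the theorem matches the bound of \cite{AFP92} up to logarithmic factors. It also shows that hypotheses of quasi-polynomial size do not help. Some assumption on $n$ is needed, because for $s\geq2^n$ the halving algorithm is $s$-bounded. We have not tried to make $C$ small.

For $n>m$ the lower bound stops growing with $n$. Our second result explains why.

\begin{restatable}{theorem}{upperbound}\label{thm:upper}
There is a deterministic polynomial-time algorithm that learns Horn formulas with at most $m$ clauses on $n$ variables using $O(m\min(m,n))$ equivalence queries and $O(mn+m^2\min(m,n))$ membership queries. Its hypotheses are Horn formulas with at most $m(m+1)$ clauses.
\end{restatable}

When $n\geq m^2$, this saves a factor $m$ over \cite{AFP92} and is optimal up to a constant. Adding the standard bound $\Omega(mn)$ to the two theorems gives the general answer.

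\begin{restatable}{corollary}{tight}\label{cor:tight}
Suppose that $m,n,s$ are as in Theorem~\ref{thm:lower} and that $s\geq m(m+1)$. The deterministic and the randomised query complexity of $s$-bounded learning both equal
\[
mn+m^2\min(m,n)
\]
up to a factor $O((\log s)^C)$.
\end{restatable}

\paragraph{The classical algorithm and where it can be improved}
The algorithm of \cite{AFP92} keeps at most $m$ negative examples and shrinks them by intersecting them with counterexamples. Each example may shrink $n$ times, and each time it takes up to $m$ membership queries to decide which example to shrink. We keep this structure, and use the fact that at most $m$ variables are heads of clauses. On the other variables, a negative example can be trimmed down to the body of a single clause. There are only $m$ bodies, so we store them and pay for each one once. After trimming, an example can shrink only $2m$ times. The heads are not known in advance, but whenever a wrong assumption about them causes trouble, we can find a new one.

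\paragraph{Lower bound technique}
We follow the scheme that Bastide and Groenland \cite{BG25} used to beat the counting bound for reconstructing trees from distance queries. They replace each query by a run of yes/no tests that stops at the first \no, and they charge only for \no{} answers. Under a product distribution, a test on undetermined data is rarely answered \yes, so progress takes many \no{} answers. Global constraints on the input are dealt with at the end. For us, the run of tests is the teacher's search through a fixed list of candidate counterexamples.

To use this scheme, we need targets on which every new question has an almost certain answer, although no small CNF formula can express these answers. The obstacle is that a learner can usually walk from a negative to a positive assignment one variable at a time, and meet informative questions on the way. We remove the intermediate assignments with a small formula that the learner is allowed to know. It has exponentially many maximal non-trivial models, and all its other non-trivial models lie about twice as far from the all-true assignment.

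\begin{restatable}{lemma}{block}\label{lem:block}
There is an absolute constant $\kappa$ such that for every integer $\ell\geq2$ there exist a definite Horn formula $\Gamma$ with at most $\ell^\kappa$ variables and at most $\ell^\kappa$ clauses, a set $O$ of its variables, an integer $b\geq1$, and an antichain $\cA$ of more than $2^{\ell+1}$ sets of variables, with the following properties. Call a set \emph{closed} if it is the set of false variables of a model of $\Gamma$.
\begin{enumerate}
\item[(a)] Every $A\in\cA$ is closed and satisfies $|A\cap O|=b$.
\item[(b)] Every non-empty closed set $Z\notin\cA$ satisfies $|Z\cap O|\geq(2-1/\ell)\,b$.
\end{enumerate}
\end{restatable}

The target consists of about $\min(m,n)$ copies of $\Gamma$ and $m/2$ random clauses that run through all copies. Here and in the rest of this paragraph we ignore logarithmic factors. A random clause rejects a member of $\cA$ with probability $1/m$, and any other non-empty closed set with probability $1/m^2$. So all members of $\cA$ are rejected, while anything else that is closed is rejected with probability only $1/m$. A CNF formula needs $|\cA|$ clauses to express this pattern exactly. The learner therefore has to meet an exception for many pairs of a random clause and a copy, and each exception costs $m$ queries. The \no{} answers destroy independence, but they are increasing events, and we control their effect with Harris's inequality.

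\paragraph{Other query models}
The same targets are hard for closure queries \cite{ABT17} and for learning from entailment \cite{FP93}. For closure queries, the resulting bound is again tight up to logarithmic factors.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes notation and states two tools. Section~\ref{sec:alg} contains the algorithm. Section~\ref{sec:lb} contains the lower bound and its extensions, and Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base $2$, $[k]$ for $\{1,\dots,k\}$, and $\mu$ for $\min(m,n)$.

\paragraph{Horn formulas}
We identify an assignment with its set $x\subseteq V$ of true variables. A \emph{Horn clause} $B\to h$ has a \emph{body} $B\subseteq V$ and a \emph{head} $h\in V\cup\{\bot\}$. An assignment $x$ \emph{violates} it if $B\subseteq x$ and $h\notin x$. A \emph{Horn formula} is a conjunction of Horn clauses, and it is \emph{definite} if $\bot$ is not a head. An assignment is \emph{positive} if it is a model of the target, and \emph{negative} otherwise.

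We use two elementary facts. The models of a Horn formula are closed under intersection. If a clause, Horn or not, is false under both $x$ and $x'$, then it is false under $x\cap x'$.

\paragraph{Query complexity}
The complexity of a learner is its largest expected number of queries, over all targets and all teachers that answer correctly. Our algorithm works against any teacher and does not need to know $m$. In the lower bounds, the learner may know $m$, and the teacher's counterexample is a fixed function of the target and the current hypothesis.

\paragraph{Tools}
An event depending on a vector of bits is \emph{increasing} if it is preserved by changing a $0$ to a $1$, and \emph{decreasing} if its complement is increasing.

\begin{lemma}[Harris \cite{Har60}]\label{lem:harris}
For finitely many independent random bits, a decreasing event $\mathcal D$ and an increasing event $\mathcal I$ of positive probability satisfy $\PP(\mathcal D\mid\mathcal I)\leq\PP(\mathcal D)$.
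\end{lemma}

The next lemma is the expander mixing lemma applied to a power of a constant-degree expander; see \cite{HLW06}.

\begin{lemma}\label{lem:expander}
There is an absolute constant $\kappa_0$ such that for all integers $N\geq1$ and $\gamma\geq2$ there is a regular multigraph on $N$ vertices, with loops allowed and with degree between $1$ and $\gamma^{\kappa_0}$, with the following property. Every set of $\sigma N$ vertices contains both ends of at most a fraction $\sigma^2+\sigma(1-\sigma)/\gamma$ of the directed edges.
\end{lemma}

\section{An improved algorithm for learning Horn formulas}\label{sec:alg}

Fix a target $\varphi$ with at most $m$ clauses. Let $D^*\subseteq V$ be the set of variables that are heads of its clauses, so that $|D^*|\leq\mu$. The algorithm maintains a subset $D\subseteq D^*$ of known heads.

\subsection{Finding heads and bodies}

A \emph{witness} is a pair $y\subseteq p$ in which $y$ is negative, $p$ is positive, and $y\cap D=p\cap D$.

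\begin{lemma}\label{lem:head}
Given a witness, we can find a variable of $D^*\setminus D$ with at most $n$ membership queries.
\end{lemma}

\begin{proof}
Add the variables of $p\setminus y$ to $y$ one at a time. At some point we find a negative set $y'$ and a variable $v\notin D$ such that $y'\cup\{v\}$ is positive. The set $y'$ violates a clause that $y'\cup\{v\}$ does not violate, so the head of this clause is $v$.
\end{proof}

The next procedure is the usual minimisation of an example for a monotone formula \cite{Ang88}, followed by a second pass that checks the result.

\begin{lemma}\label{lem:trim}
Given a negative set $x$, with at most $2n$ membership queries we can find either a witness, or a negative set $y\subseteq x$ such that $y\cap D=x\cap D$ and $y\setminus D=B\setminus D$ for the body $B$ of some clause of $\varphi$.
\end{lemma}

\begin{proof}
Start with $y=x$ and consider each $v\in x\setminus D$ in turn. If $y\setminus\{v\}$ is negative, delete $v$ from $y$. Otherwise, record the positive set $p_v=y\setminus\{v\}$.

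For the resulting set $y$, query $y\setminus\{v\}$ for every $v\in y\setminus D$. If one of these sets is negative, then it forms a witness together with $p_v$. Suppose that they are all positive, and let $B\to h$ be a clause violated by $y$. If some $v\in y\setminus D$ were outside $B$, then $y\setminus\{v\}$ would violate the same clause. Hence $y\setminus D=B\setminus D$.
\end{proof}

\subsection{The algorithm}

\upperbound*

\begin{proof}
Besides $D$, the algorithm stores a list $a_1,\dots,a_k$ of negative sets, a family $\cP$ of positive sets, and a family $\cL$ of sets that we call the \emph{library}. All four start empty. Let $P(a)$ be the intersection of $V\cup\{\bot\}$ with all members of $\cP$ that contain $a$. If $\bot\notin P(a)$, then $P(a)$ is a positive set.

In each round, the algorithm submits the hypothesis
\[
H=\bigl\{\,a_i\to h \;:\; i\in[k],\ h\in P(a_i)\setminus a_i,\ h\in D\cup\{\bot\}\,\bigr\}.
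\]
A positive counterexample is added to $\cP$. A negative counterexample $x$ is processed in the three steps below. Whenever a witness is found, we add a new head to $D$ by Lemma~\ref{lem:head} and end the round at once.

\begin{enumerate}
\item \emph{Trim.} For each $T\in\cL$ with $T\setminus D\subseteq x$, query $(T\setminus D)\cup(x\cap D)$. If one of these sets is negative, call it $y$. Otherwise apply Lemma~\ref{lem:trim} to $x$. If it returns a set $y$, add $y\setminus D$ to $\cL$.

\item \emph{Check.} For each $i$ with $a_i\subseteq y$, query $P(a_i)\cap y$. If this set is negative, use it and $P(a_i)$ as a witness.

\item \emph{Update.} Find the first $i$ such that $a_i\not\subseteq y$ and $a_i\cap y$ is negative, and replace $a_i$ by $a_i\cap y$. If there is no such $i$, append $y$ to the list.
\end{enumerate}

Step~2 is well defined. Indeed, $a_i\subseteq y\subseteq x$ and $x$ satisfies $H$, so $\bot\notin P(a_i)$ and $P(a_i)\cap D\subseteq x\cap D=y\cap D$. Thus $P(a_i)$ is positive and agrees with $P(a_i)\cap y$ on $D$.

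\begin{claim}\label{cl:library}
The library has at most $m$ members. Every set $y$ produced in Step~1 satisfies $y\setminus D^*=B\setminus D^*$ for the body $B$ of some clause of $\varphi$.
\end{claim}

\begin{proof}
When a set $T$ enters the library, Lemma~\ref{lem:trim} gives a body $B$ with $T\setminus D=B\setminus D$. This equality persists as $D$ grows, and $D\subseteq D^*$, which proves the second statement. Suppose that Lemma~\ref{lem:trim} later returned a set $y$ for the same body $B$. Then $y=(T\setminus D)\cup(x\cap D)$ would already have been found negative in Step~1, and the lemma would not have been applied. So different members of the library have different bodies.
\end{proof}

The next claim is the invariant of \cite{AFP92}. We verify that it survives our changes.

\begin{claim}\label{cl:invariant}
For $i<j$, no clause of $\varphi$ violated by $a_j$ has its body contained in $a_i$. In particular, $k\leq m$.
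\end{claim}

\begin{proof}
Consider an execution of Step~3, and suppose that $y$ violates a clause $B\to h$ of $\varphi$ with $B\subseteq a_i$. If $a_i\subseteq y$, then $P(a_i)\cap y$ violates this clause too, which Step~2 has ruled out. So $a_i\not\subseteq y$, and $a_i\cap y$ violates the clause. Hence $i$ is eligible in Step~3.

If $y$ is appended, then no index is eligible, and the invariant is preserved. Suppose instead that $a_j$ is replaced by $a_j\cap y$. Since $a_j$ shrinks, only pairs $i<j$ need attention. Assume that $a_j\cap y$ violates a clause $B\to h$ with $B\subseteq a_i$. If $h\notin a_j$, the invariant was already false. Otherwise $h\notin y$, so $y$ violates the clause and $i$ is eligible, contrary to the choice of $j$.

Finally, each $a_i$ violates some clause, and by the invariant no two of them violate the same one.
\end{proof}

We now count rounds. At most $\mu$ rounds find a new head, and at most $m$ rounds append a set.

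For a fixed index $i$, the set $P(a_i)$ never grows, because $a_i$ only shrinks and $\cP$ only grows. A positive counterexample violates some clause $a_i\to h$ of $H$, and so removes the element $h\in D^*\cup\{\bot\}$ from $P(a_i)$. There are therefore at most $m(\mu+1)$ positive counterexamples.

Each replacement strictly shrinks some $a_i$, so there are at most $n$ replacements per index. At most $m$ of them remove a variable of $D^*$. In any other replacement, $y\setminus D^*$ does not contain $a_i\setminus D^*$, and hence differs from $y'\setminus D^*$ for every set $y'$ used earlier at index $i$. By Claim~\ref{cl:library}, this happens at most $m$ times. So there are at most $\min(n,2m)\leq2\mu$ replacements per index.

In total there are $O(m\mu)$ rounds, and the last one is confirmed by the teacher. Lemma~\ref{lem:head} is applied at most $\mu$ times. Lemma~\ref{lem:trim} is applied at most $m+\mu$ times, since each application yields a new head or a new member of the library. These calls use $O(mn)$ membership queries. Apart from them, a round uses at most $|\cL|+k\leq2m$ membership queries. Each hypothesis has at most $k(|D|+1)\leq m(m+1)$ clauses, and every step takes polynomial time.
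\end{proof}

\section{Lower bounds for randomised learners}\label{sec:lb}

We first construct the formula $\Gamma$. We then introduce an oracle for which only \no{} answers are charged, and finally simulate a learner with this oracle.

\subsection{A Horn formula with a gap}

The members of $\cA$ will be the words of a linear code of large distance. The code must allow erasures to be repaired by local rules, so that Horn clauses can do the repair. We obtain it by repeated amplification along expanders, in the spirit of \cite{ABNNR92,Din07}.

Let $(\lambda_j)_{j\in J}$ be a family of linear forms, with repetitions allowed. Call $S\subseteq J$ \emph{saturated} if $j\in S$ whenever $\lambda_j$ is a linear combination of $\lambda_{j'}$ and $\lambda_{j''}$ for some $j',j''\in S$.

\begin{lemma}\label{lem:forms}
For every integer $\ell\geq2$ there are a prime $q\geq100$, linear forms $(\lambda_j)_{j\in J}$ on $\F_q^\ell$, and a non-empty set $J^*\subseteq J$, with $q,|J|\leq\ell^{O(1)}$, such that the following hold.
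\begin{enumerate}
\item[(i)] The family can be ordered so that it starts with the $\ell$ coordinate forms, and every later form is a linear combination of two earlier ones.
\item[(ii)] Every saturated set $S\neq J$ satisfies $|S\cap J^*|\leq|J^*|/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a prime between $\max(100,\ell^2)$ and twice this number. We build $J$ as a disjoint union of layers $J_0,J_1,\dots$, where $J_0$ indexes the coordinate forms. Given $J_r$ and an integer $\gamma\in[2,q]$, take the graph of Lemma~\ref{lem:expander} on $J_r$. The layer $J_{r+1}$ consists of the pairs $(e,\xi)$, where $e=(j,j')$ is a directed edge and $\xi\in[\gamma]$, and we put
\[
\lambda_{(e,\xi)}=\lambda_j+\xi\lambda_{j'}.
\]
This ensures (i), and $|J_{r+1}|\leq\gamma^{\kappa_0+1}|J_r|$.

Let $S\neq J$ be saturated. By (i), it misses an element of $J_0$, so its density in $J_0$ is at most $1-1/\ell$. Suppose that its density in $J_r$ is at most $\rho\leq1$, and put $\theta=1/\gamma$. The fraction of directed edges with both ends in $S$ is at most $\beta=\rho^2+\theta\rho(1-\rho)$, since this expression is increasing in $\rho$. If $S$ contains $(e,\xi)$ for two values of $\xi$, then it contains both ends of $e$. So the density of $S$ in $J_{r+1}$ is at most $\rho'=\beta+\theta(1-\beta)$. We have
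\[
1-\rho'=(1-\theta)(1-\rho)\bigl(1+(1-\theta)\rho\bigr)
\qquad\text{and}\qquad
\rho'\leq\rho^2+2\theta .
\]

We choose $\gamma$ in two phases. While the bound $\rho$ exceeds $1/10$, take $\gamma=100$. Then $1-\rho'\geq1.08(1-\rho)$, so this phase has $O(\log\ell)$ steps, each of which multiplies the size of the layer by at most a constant.

From then on we maintain a bound $\rho=1/g$, starting with $g=10$. While $g<\ell$, take $\gamma=g^2$. Then $\rho'\leq3/g^2$, so we may replace $g$ by $\lfloor g^2/3\rfloor\geq g^{3/2}$. The values of $g$ used in this phase have product at most $\ell^{1+2/3+4/9+\cdots}=\ell^3$.

All layers therefore have total size $\ell^{O(1)}$, and the last layer can be taken as $J^*$.
\end{proof}

\block*

\begin{proof}
Take the forms of Lemma~\ref{lem:forms}. The variables of $\Gamma$ are the pairs in $J\times\F_q$. Put $O=J^*\times\F_q$ and $b=|J^*|$. For a set $Z$ of false variables, let $Z_j=\{a:(j,a)\in Z\}$. The formula $\Gamma$ expresses two rules.
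\begin{enumerate}
\item[(R1)] If $Z_j=\emptyset$ for some $j$, then $Z=\emptyset$.
\item[(R2)] If $\lambda_j=\alpha'\lambda_{j'}+\alpha''\lambda_{j''}$, $Z_{j'}\subseteq\{a'\}$ and $Z_{j''}\subseteq\{a''\}$, then $Z_j\subseteq\{\alpha'a'+\alpha''a''\}$.
\end{enumerate}
Each instance of a rule says that if certain variables are true, then certain other variables are true. So the rules can be written as at most $|J|^2q+|J|^3q^5=\ell^{O(1)}$ definite Horn clauses.

Let $\cA$ consist of the sets $A_u=\{(j,\lambda_j(u)):j\in J\}$ for $u\in\F_q^\ell$. These are $q^\ell>2^{\ell+1}$ distinct sets of the same size, and they satisfy (a).

Let $Z$ be a non-empty closed set. By (R1), every $Z_j$ is non-empty. By (R2), the set $S=\{j:|Z_j|=1\}$ is therefore saturated. If $S=J$, read off a vector $u$ from the sets $Z_j$ of the coordinate forms. Then (i), (R2) and induction give $Z=A_u$. If $S\neq J$, then by (ii) at least $(1-1/\ell)b$ indices $j\in J^*$ have $|Z_j|\geq2$, which gives (b).
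\end{proof}

We call the members of $\cA$ \emph{codewords}, and the other non-empty closed sets \emph{thick}. Closed sets are closed under union and $\cA$ is an antichain, so the union of two distinct codewords is thick.

\subsection{Exposing hidden sets with the test oracle}\label{sec:oracle}

Let $m,n,s$ be as in Theorem~\ref{thm:lower}. Apply Lemma~\ref{lem:block} with $\ell=\lceil\log s\rceil$, so that $|\cA|>2s$. Put $w=\ell^\kappa$ and
\begin{gather*}
M=\lfloor m/2\rfloor,\qquad t=\Bigl\lfloor\frac{\mu}{2w}\Bigr\rfloor,\qquad \Lambda=\ln(100\,t|\cA|),\qquad R=\lceil6\Lambda+w+\log(100t)\rceil,\\
p=\frac{\Lambda}{M},\qquad \varepsilon=2Rp+2Mp^2=\frac{2\Lambda(R+\Lambda)}{M}.
\end{gather*}
Since $|\cA|\leq2^w$ and $t\leq2^\ell$, both $\Lambda$ and $R$ are at most $\ell^{O(1)}$. By taking $C$ large, we ensure that $t\geq\mu/(4w)\geq1$ and $p\leq\varepsilon\leq1/2$.

Take $t$ disjoint copies of the variables of $\Gamma$, called \emph{blocks}. A \emph{cell} is a pair $(i,c)\in[M]\times[t]$. For each cell, independently, choose a random subset $B_{i,c}$ of the copy of $O$ in block $c$. It contains each variable independently with probability $\eta$, where $(1-\eta)^b=p$. Put $B_i=\bigcup_cB_{i,c}$.

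We say that the cell $(i,c)$ \emph{misses} a set $Y$ of variables of block $c$ if $B_{i,c}\cap Y=\emptyset$. As $1/p\leq m\leq2^\ell$, Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:miss}
\PP\bigl((i,c)\text{ misses }Y\bigr)\
\begin{cases}
=p&\text{if $Y$ is a codeword,}\\
\leq p^{2-1/\ell}\leq2p^2\leq p&\text{if $Y$ is thick.}
\end{cases}
\end{equation}
Let $f_{i,c}$ be the fraction of the codewords of block $c$ that $(i,c)$ misses. Call the outcome \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] Every codeword of every block is missed by some cell.
\item[(G2)] Every non-empty closed set of every block is missed by at most $R$ cells.
\item[(G3)] $\sum_{i,c}f_{i,c}^2\leq300Mtp^2$.
\end{enumerate}

\begin{lemma}\label{lem:good}
The outcome is good with probability at least $97/100$.
\end{lemma}

\begin{proof}
Condition (G1) fails with probability at most $t|\cA|(1-p)^M\leq t|\cA|e^{-\Lambda}=1/100$.

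A fixed non-empty closed set is missed by $R$ or more cells with probability at most $\binom MRp^R\leq(e\Lambda/R)^R\leq2^{-R}$. So (G2) fails with probability at most $t2^w2^{-R}\leq1/100$.

Finally, $f_{i,c}^2$ is the probability that $(i,c)$ misses the union of two independent uniformly random codewords. This union is thick unless the two are equal. By \eqref{eq:miss} and $|\cA|\geq1/p$, we get $\EE f_{i,c}^2\leq p/|\cA|+2p^2\leq3p^2$. By Markov's inequality, (G3) fails with probability at most $1/100$.
\end{proof}

A \emph{test} is a set $Z$ of block variables such that its part $Z^c$ in each block $c$ is closed, and $Z$ is neither empty nor a single codeword of one block. Let $\supp Z=\{c:Z^c\neq\emptyset\}$. The \emph{test oracle} answers \yes{} if $B_i\cap Z=\emptyset$ for some $i$, and \no{} otherwise. It also keeps a set $E$ of \emph{exposed} cells, initially empty, whose sets $B_{i,c}$ it has revealed. This set changes as follows.
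\begin{itemize}
\item The test is \emph{stale} if there is an $i$ such that, for all $c\in\supp Z$, the cell $(i,c)$ is exposed and misses $Z^c$. The answer is then \yes, and nothing is exposed.
\item Otherwise the test is \emph{fresh}. If the answer is \yes, the oracle reports the smallest $i$ with $B_i\cap Z=\emptyset$, and exposes the cells $(i,c)$ for all $c\in\supp Z$.
\end{itemize}
A \emph{strategy} chooses tests adaptively and deterministically. We require it to stop as soon as the exposed cells alone violate (G2). It may receive any number of \yes{} answers free of charge.

\begin{lemma}\label{lem:oracle}
If a strategy always receives at most $T$ answers \no, then its final set of exposed cells satisfies $\EE|E|\leq2\varepsilon T$.
\end{lemma}

\begin{proof}
Fix a history of the interaction after which the strategy makes a fresh test $Z$. We show that, given this history, the test exposes at most $\varepsilon$ new cells in expectation.

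The history occurs exactly when the exposed cells have their revealed values and certain events of the form $B_i\cap Z'\neq\emptyset$ hold. These events come from \no{} answers and from the minimality of reported indices. They are increasing in the indicator bits of the unexposed cells. So the conditional law of those bits is a product law conditioned on an increasing event.

Call $i$ \emph{live} if every exposed cell $(i,c)$ with $c\in\supp Z$ misses $Z^c$. Only live indices can have $B_i\cap Z=\emptyset$. For live $i$, let $U_i$ be the set of blocks $c\in\supp Z$ for which $(i,c)$ is unexposed. It is non-empty because $Z$ is fresh. The event $B_i\cap Z=\emptyset$ is decreasing, so by Lemma~\ref{lem:harris} the expected number of new exposed cells is at most
\[
\sum_{i\text{ live}}|U_i|\prod_{c\in U_i}\PP\bigl((i,c)\text{ misses }Z^c\bigr),
\]
where the probabilities are unconditional. We bound the terms using \eqref{eq:miss}.
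\begin{itemize}
\item If $|U_i|\geq2$, the term is at most $|U_i|p^{|U_i|}\leq2p^2$.
\item If $U_i=\{c\}$ and $Z^c$ is thick, the term is at most $2p^2$.
\item If $U_i=\{c\}$ and $Z^c$ is a codeword, the term equals $p$.
\end{itemize}
The last case can occur only if $|\supp Z|\geq2$. Fix distinct $c_1,c_2\in\supp Z$. For every $i$ in this case, there is $j\in\{1,2\}$ such that $(i,c_j)$ is exposed and misses $Z^{c_j}$. The exposed cells satisfy (G2), so there are at most $2R$ such indices $i$. The sum is therefore at most $2Mp^2+2Rp=\varepsilon$.

A fresh test answered \yes{} exposes at least one cell. Hence, given the history, a fresh test is answered \no{} with probability at least $1-\varepsilon\geq1/2$. Let $F\leq T+Mt$ be the number of fresh tests. Summing the two conditional estimates over these tests gives $\EE|E|\leq\varepsilon\,\EE F$ and $T\geq\frac12\EE F$.
\end{proof}

\subsection{From Horn formulas to the test oracle}

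\paragraph{The target}
Take a variable $z$ outside the blocks. Let $\varphi$ consist of a copy of $\Gamma$ on each block, which we call the \emph{public} clauses, together with the clauses
\[
B_i\to z\qquad(i\in[M]).
\]
This is a definite Horn formula with at most $tw+M\leq m$ clauses, and it uses at most $tw+1\leq n$ of the variables. For a set $Z$ of block variables, let $x_Z=V\setminus(Z\cup\{z\})$. If all parts of $Z$ are closed, then $x_Z$ is positive if and only if every $B_i$ meets $Z$.

\paragraph{The teacher}
Given a hypothesis $H$, the teacher forms the following list, with each part in a fixed order.
\begin{enumerate}
\item The assignments $x_A$ accepted by $H$, where $A$ is a codeword of some block.
\item The assignments $x_{A\cup A'}$ rejected by $H$, where $A$ and $A'$ are distinct codewords of the same block.
\end{enumerate}
It returns the first entry on which $H$ and $\varphi$ differ. If there is none, we say that the list is \emph{exhausted}, and the teacher gives any fixed correct answer. In particular, the list is exhausted at the query that ends the learning process. Put
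\[
X=\frac{Mt}{1200\Lambda^2}\qquad\text{and}\qquad T=\Bigl\lfloor\frac{X}{8\varepsilon}\Bigr\rfloor.
\]

\begin{lemma}\label{lem:reduction}
For every deterministic $s$-bounded learner, the probability that the list is exhausted at one of its first $T$ queries is at most $1/3$.
\end{lemma}

\begin{proof}
We define a strategy that simulates the first $T$ queries of the learner.

Consider a membership query $x$. If $x$ violates a public clause, answer negative. Otherwise, if $z\in x$, answer positive. In the remaining case, let $Z$ be the set of false block variables of $x$. If $Z$ is empty or a single codeword, answer negative. If not, then $Z$ is a test, and we answer positive exactly when the oracle says \no.

Consider an equivalence query $H$. If the first part of the list is non-empty, return its first entry. Otherwise, test the sets $A\cup A'$ of the second part in order. At the first \no, stop and return the corresponding assignment. If all answers are \yes, the strategy halts.

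The strategy also halts if the exposed cells violate (G2), or if the learner has no next query. Each simulated query causes at most one \no. By Lemma~\ref{lem:oracle},
\begin{equation}\label{eq:exposed}
\EE|E|\leq2\varepsilon T\leq X/4 .
\end{equation}
On a good outcome, (G1) says that every $x_A$ is negative. The simulation then reproduces the true answers until the list is first exhausted.

\begin{claim}
If the outcome is good and the list is exhausted at one of the first $T$ queries, then the strategy ends with $|E|\geq X$.
\end{claim}

\begin{proof}
Let $H$ be the first hypothesis that exhausts the list. Then $H$ rejects $x_A$ for every codeword $A$. Moreover, every set $A\cup A'$ in the second part of the list was answered \yes, and so is missed by an exposed cell.

Suppose that more than $s$ codewords of some block are missed by no exposed cell. As $H$ has at most $s$ clauses, there are two of them, $A$ and $A'$, such that $x_A$ and $x_{A'}$ falsify the same clause of $H$. Then $x_A\cap x_{A'}=x_{A\cup A'}$ falsifies this clause as well, so it is on the list. An exposed cell therefore misses $A$, a contradiction.

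Since $|\cA|>2s$, at least half of the codewords of each block are missed by an exposed cell. By the Cauchy--Schwarz inequality and (G3),
\[
\frac t2\leq\sum_{(i,c)\in E}f_{i,c}\leq\sqrt{|E|\cdot300Mtp^2}.
\]
Substituting $p=\Lambda/M$ gives $|E|\geq X$.
\end{proof}

By \eqref{eq:exposed} and Markov's inequality, $\PP(|E|\geq X)\leq1/4$. Together with Lemma~\ref{lem:good}, this bounds the probability in the statement by $1/4+3/100<1/3$.
\end{proof}

\lowerbound*

\begin{proof}
Apply Lemma~\ref{lem:reduction} to each choice of the learner's random bits, and average. This gives a fixed target on which the learner makes at least $T+1$ queries with probability at least $2/3$. Its expected number of queries is at least
\[
\frac23(T+1)\geq\frac{X}{12\varepsilon}=\frac{M^2t}{28800\,\Lambda^3(R+\Lambda)}.
\]
Here $M\geq m/3$ and $t\geq\mu/(4w)$, while $w,\Lambda,R\leq(\log s)^{O(1)}$. As $\log s\geq2$, the bound follows for a large enough absolute constant $C$.
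\end{proof}

For Corollary~\ref{cor:tight} we also need the bound $\Omega(mn)$. This is the standard VC-dimension bound \cite{MT92}; we include a proof that covers randomised learners.

\begin{proposition}\label{prop:counting}
If $n\geq2m$, then every randomised learner needs $\Omega(mn)$ queries in expectation, whatever its hypotheses.
\end{proposition}

\begin{proof}
Split $V$ into variables $z_1,\dots,z_m$ and a set $U$. Take the clauses $\{z_i\}\cup U_i\to\bot$, where the sets $U_i\subseteq U$ are independent and uniformly random. The assignment $\{z_i\}\cup(U\setminus\{u\})$ is positive exactly when $u\in U_i$. So we have $N=m(n-m)\geq mn/2$ assignments $x_1,\dots,x_N$ whose labels are independent uniform bits and determine the target. We may assume $N\geq20$. The teacher returns the first $x_r$ on which the hypothesis is wrong, if there is one. If there is none, we regard the index returned as $N+1$.

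Fix the learner's random bits, and follow it until $N+1$ is first returned. Encode each membership answer by $0$ or $1$. Encode each equivalence answer by the increase in the largest index returned so far, which starts at $0$. The labels up to this largest index are known from the hypotheses, so the code determines all the answers, and at the end it determines the target.

A target learned within $T'=\lfloor N/20\rfloor$ queries is thus determined by $T'$ non-negative integers with sum at most $N+1+T'$. The number of such targets is at most $\binom{N+1+2T'}{T'}\leq(43e)^{N/20}\leq2^{N-1}$. Hence more than $T'$ queries are made with probability at least $1/2$.
\end{proof}

\tight*

\begin{proof}
Theorem~\ref{thm:upper} gives the upper bound. If $n<2m$, then $mn\leq2m^2\mu$ and Theorem~\ref{thm:lower} gives the lower bound. If $n\geq2m$, combine Theorem~\ref{thm:lower} with Proposition~\ref{prop:counting}.
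\end{proof}

\subsection{Consequences for other query models}

Throughout this subsection, $m,n,s$ and $C$ are as in Theorem~\ref{thm:lower}, and targets are definite Horn formulas with at most $m$ clauses on $n$ variables.

\paragraph{Closure queries}
A \emph{closure query} \cite{ABT17} returns the smallest model of the target that contains a given set $x$. It is at least as strong as a membership query, and its answer may have $n$ bits.

\begin{corollary}\label{cor:closure}
Every randomised $s$-bounded learner with closure and equivalence queries needs at least $m^2\mu/(\log s)^C$ queries in expectation.
\end{corollary}

\begin{proof}
Let $x'$ be the smallest superset of $x$ that satisfies the public clauses. In our targets, $z$ lies in no body. So the closure of $x$ is $x'$ if $x'$ is positive, and $x'\cup\{z\}$ otherwise. On these targets, a closure query can therefore be simulated by one membership query, and Lemma~\ref{lem:reduction} applies.
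\end{proof}

For $n\leq m$ and $s\geq m(m+1)$, Theorem~\ref{thm:upper} matches this bound up to a factor $O((\log s)^C)$.

\paragraph{Learning from entailment}
In the model of Frazier and Pitt \cite{FP93}, examples are Horn clauses. A membership query asks whether the target entails a given clause. A counterexample to a Horn hypothesis is a Horn clause entailed by exactly one of the hypothesis and the target.

\begin{corollary}
Every randomised learner from entailment whose hypotheses are Horn formulas with at most $s$ clauses needs at least $m^2\mu/(\log s)^C$ queries in expectation.
\end{corollary}

\begin{proof}
A definite target entails $B\to h$ exactly when $h$ lies in the closure of $B$. So, as in Corollary~\ref{cor:closure}, this query can be simulated by one ordinary membership query.

Counterexamples from the teacher's list can be converted without further queries. If the counterexample is $x_A$, then it violates some clause $B_i\to z$, so $x_A\to z$ is entailed by the target but not by $H$. If it is $x_{A\cup A'}$, then the first clause of $H$ that it violates is entailed by $H$ but not by the target. When the list is exhausted, the teacher gives any correct answer. Lemma~\ref{lem:reduction} again applies.
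\end{proof}

\section{Open problems}\label{sec:open}

Our bounds differ by a power of $\log s$ when $n$ is smaller than $m^2$. Much of this loss comes from the size of the formula in Lemma~\ref{lem:block}.

\begin{problem}
For $n=m$ and hypotheses of polynomial size, is the query complexity $\Theta(m^3)$, or can a logarithmic factor be saved?
\end{problem}

We measured a formula by its number of clauses. One can instead count \emph{implications}, each of which has one body and any number of heads. The bound $O(m^2n)$ of \cite{AFP92} holds for this measure too \cite{AB11}, and so does Theorem~\ref{thm:lower}. Our algorithm, however, relies on there being few heads.

\begin{problem}
How many queries are needed to learn a Horn formula with $m$ implications when $n\gg m$?
\end{problem}

Finally, $O(mn)$ queries suffice once hypotheses may have $2^n$ clauses, whereas for $n=m$ Theorem~\ref{thm:lower} gives $m^{3-o(1)}$ queries for all $s=2^{m^{o(1)}}$.

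\begin{problem}
Determine the query complexity of $s$-bounded learning for $n=m$ and $s=2^{m^\delta}$, as a function of $\delta\in(0,1)$.
\end{problem}

\end{document}
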